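\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}

\title{Handle numbers and Seifert surfaces of nearly fibered knots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K35}
\keywords{sutured manifolds, handle number, nearly fibered knot, guts of Seifert surfaces}

\begin{document}

\begin{abstract}
Baker and Manjarrez-Guti\'errez determined the handle numbers of nearly fibered knots and decided which of these knots bound an incompressible Seifert surface of non-minimal genus. We give a short proof of their theorem. The three-coloring of the trefoil replaces their extension of Haken's Theorem, and a count of chords in a disk replaces their case analysis. We also show that the theorem requires the narrower of their two descriptions of isolating guts, and that a sutured manifold and its guts need not have the same handle number in general.
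\end{abstract}

\maketitle

\section{Introduction}

Removing a neighborhood of a Seifert surface $F$ from $S^3$ leaves a sutured manifold $M_F$. Its \emph{guts} are what remains once its product pieces are cut away, and its \emph{handle number} $h(M_F)$ is the least number of handles that build it from a collar of one side of $F$. The handle number $h(K)$ of a knot is the minimum of $h(M_F)$ over its Seifert surfaces, and it vanishes exactly for fibered knots.

Following Baldwin-Sivek \cite{BS}, call a knot \emph{nearly fibered} when its Heegaard Floer or instanton knot homology has rank $2$ in the top Alexander grading. By Li-Ye \cite{LY}, these are the knots whose guts are, up to orientation,
\begin{itemize}
\item (M1) a solid torus carrying four longitudes as sutures,
\item (M2) a solid torus carrying two sutures that each wind around it twice, or
\item (M3) the exterior of the right-handed trefoil carrying two sutures of slope $2$.
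\end{itemize}
Our purpose is a simpler proof of the following theorem of Baker and Manjarrez-Guti\'errez.

\begin{theorem}[{\cite[Theorem 1.1]{BMG}}]\label{thm:main}
A nearly fibered knot $K\subset S^3$ has $h(K)=2$ when its guts are {\rm (M1)} or {\rm (M2)}, and $h(K)=4$ when they are {\rm (M3)}. It bounds an incompressible Seifert surface of non-minimal genus if and only if its guts are {\rm (M1)} and isolating.
\end{theorem}

As in the sentence that accompanies this theorem in \cite{BMG}, \emph{isolating} means that some component of the product piece has just one suture; see Definition~\ref{defn:isolating} and Remark~\ref{rem:caveats}.

The proof has three ingredients. In them, $F$ is a minimal genus Seifert surface of a nearly fibered knot $K$.

\begin{prop}\label{prop:handles}
For guts {\rm (M1)} or {\rm (M2)} we have $h(M_F)\le 2$. For guts {\rm (M3)} we have $h(M_F)=4$.
\end{prop}

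\begin{prop}\label{prop:unique}
If the guts are not isolating, then every incompressible Seifert surface for $K$ is isotopic to $F$.
\end{prop}

\begin{prop}\label{prop:extra}
If the guts are isolating, then they are {\rm (M1)}, and $K$ bounds an incompressible Seifert surface of genus greater than $g(F)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:unique} and~\ref{prop:extra} give the second assertion. Since $K$ is not fibered and handle numbers of Seifert surfaces are even (\S\ref{sec:handles}), $h(K)\geq 2$. So Proposition~\ref{prop:handles} settles (M1) and (M2). Guts (M3) are not isolating by Proposition~\ref{prop:extra}, so $F$ is then the only incompressible Seifert surface. Every knot has an incompressible Seifert surface realizing its handle number \cite[Lemma 1.2]{Baker}. Hence $h(K)=h(M_F)=4$.
\end{proof}

The argument in \cite{BMG} computes the handle number of the guts from bridge positions and the classification of surgeries on torus knots, and transfers it to $M_F$ by an extension of Haken's Theorem. For uniqueness it enumerates the ways the product piece can be attached, trades product annuli for product disks, and pulls back a primeness condition in the manner of Kobayashi \cite{Kob89}. None of these steps is needed here. The lower bound for (M3) comes from a surjection $\pi_1(M_F/R_-)\to S_3$, where $R_-$ is one side of $F$. Uniqueness comes from one equation between numbers of chords, which produces the isolated piece directly.

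Besides textbook facts on incompressible surfaces, we quote three results, on which the original argument also depends: the Li-Ye classification, the lemma of Baker just used, and Kakimizu's connectivity theorem. The use of Kakimizu's theorem and the surface in Proposition~\ref{prop:extra} are taken from \cite{BMG}. Our lower bound is a non-abelian form of the homological estimate in Goda-Sakasai \cite[\S6]{GS}. Bounding handle numbers above by means of tunnels is also a known device; see \cite{BMGtunnel}.

\begin{remark}\label{rem:caveats}
Two statements in \cite{BMG} need correction. The discussion of them is not part of the proof of Theorem~\ref{thm:main}.

First, \cite[Definition 2.6]{BMG} describes isolating guts more broadly, asking only that the guts separate some product annulus from the suture of $M_F$. The two descriptions are treated there as equivalent for nearly fibered knots. They are not, and with the broader one the ``if'' direction of Theorem~\ref{thm:main} is false. We give an example in \S\ref{sec:example}.

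Second, \cite[Theorem 3.3]{BMG} asserts that every irreducible sutured manifold with non-empty guts has the handle number of its guts. Remark~\ref{rem:haken} shows that this fails in general.
\end{remark}

\section{Sutured manifolds}

We write $I=[0,1]$. The boundary of a sutured manifold is divided by annular sutures into surfaces $R_+$ and $R_-$. Seifert surfaces are connected and are viewed in the knot exterior. The manifold $M=M_F$ is irreducible, since it lies in $S^3$ and has connected boundary. It has one suture, and $R_\pm=R_\pm(M)$ are copies of $F$.

\subsection{Guts}

Let $K$ be nearly fibered and let $F$ have minimal genus, so that $F$ is incompressible. By \cite[Theorem 1.4]{LY} and its proof, product annuli cut $M$ into a product sutured manifold and one copy $G$ of (M1), (M2) or (M3). As usual, no product annulus is allowed to cut off a $D^2\times I$. After moving a collar of the sutures of $G$ into the product piece, we have
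\begin{equation}\label{eq:decomp}
M=G\cup (B\times I),\qquad \bdry B=k\sqcup c_0\sqcup\dots\sqcup c_{n-1}.
\end{equation}
Here $B$ is a compact oriented surface with no disk component, and $k\times I$ is the suture of $M$. The two pieces meet in the annuli $A_i=c_i\times I$, which are the sutures of $G$ in cyclic order. Thus $n=4$ for (M1) and $n=2$ otherwise. Moreover
\[
R_-=R_-(G)\cup (B\times\{0\}),\qquad R_+=R_+(G)\cup (B\times\{1\}).
\]
Each component of $B$ contains some $c_i$, because $M$ is connected. The group $\pi_1(A_i)$ injects into the pieces on both sides of $A_i$, and hence into $\pi_1(M)$. Put $A=\bigcup A_i$. From now on we use only \eqref{eq:decomp} and the incompressibility of $F$.

A \emph{sheet} over a component $B'$ of $B$ is a surface $B'\times\{t\}$ with $0<t<1$. Given $x\in B'$, close up the arc $\{x\}\times I$ by an arc in $S^3-\operatorname{int}M\cong F\times I$. This gives a \emph{vertical loop}. It crosses $F$ once, so it has linking number $\pm1$ with $K$, and it crosses each sheet over $B'$ once.

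\subsection{Isolation}

\begin{defn}\label{defn:isolating}
The guts are \emph{isolating} if some $c_i$ is the whole boundary of a component of $B$.
\end{defn}

\begin{lemma}\label{lem:isolating}
Guts {\rm (M2)} and {\rm (M3)} are not isolating, and for them $B$ is connected.
\end{lemma}

\begin{proof}
By Mayer-Vietoris, $H_1(\bdry G;\Z/2)$ injects into $H_1(G;\Z/2)\oplus H_1(S^3-\operatorname{int}G;\Z/2)$. The curve $c_i$ is non-zero in the first group. It is zero in the second, being twice a generator of $H_1(G;\Z)$. So it bounds no surface outside $G$. The component of $B$ containing $k$ contains one of $c_0,c_1$, and the other cannot bound a component by itself. Hence $B$ is connected.
\end{proof}

\section{Handle numbers}\label{sec:handles}

Suppose the complementary sutured manifold $M$ of any Seifert surface is built from a collar of $R_-$ by attaching handles. Since $\chi(M)=\frac12\chi(\bdry M)=\chi(R_-)$, there are as many handles of odd index as of even index. So the total is even, and it is at least twice the number of $1$--handles. Up to homotopy, the quotient space $M/R_-$ has a base point and one cell for each handle. Therefore
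\begin{equation}\label{eq:rank}
h(M)\ \geq\ 2\operatorname{rank}\pi_1(M/R_-),
\end{equation}
where the rank of a group is its least number of generators.

\begin{proof}[Proof of Proposition~\ref{prop:handles}]
\emph{The lower bound for} (M3). The product $B\times I$ deformation retracts to $(B\times\{0\})\cup A$. So $M$ deformation retracts to $R_-\cup G$, and $M/R_-\simeq G/R_-(G)$. As $R_-(G)$ is an annulus of slope $2$,
\[
\pi_1(M/R_-)=\langle\, x,y \mid xyx=yxy,\ x^2\lambda=1\,\rangle,
\]
where $x$ is a meridian of the trefoil and $\lambda=(xy)^3x^{-6}$ is its longitude. The assignment $x\mapsto(12)$, $y\mapsto(23)$ maps this group onto $S_3$. So the group is not cyclic, and \eqref{eq:rank} gives $h(M)\geq4$.

\emph{The upper bounds.} Handles that build $G$ from a collar of $R_-(G)$ also build $M$ from a collar of $R_-$; just add $B\times I$ to the collar. So it is enough to build $G$.

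Take a collar of one component of $R_+(G)$, and let $\alpha$ be a spanning arc of its inner boundary annulus. Attach a $1$--handle along $\alpha$ to a collar of $R_-(G)$. The rest of $G$ consists of the first collar and a copy $G'$ of $G$, joined along the disk left by cutting that annulus along $\alpha$.

For (M2), $G'$ is a solid torus. For (M1), $G'$ is a collar of the other component of $R_+(G)$. In both cases the rest of $G$ is a collar of $R_+(G)$ with one $1$--handle. For (M3), attach a second $1$--handle to the collar of $R_-(G)$, along an unknotting tunnel of the trefoil exterior $G'$. This turns $G'$ into a genus two handlebody, so the rest of $G$ is a collar of $R_+(G)$ with two $1$--handles. Seen from $R_-(G)$, the handles on the collar of $R_+(G)$ are $2$--handles. The totals are $2$, $2$ and $4$.
\end{proof}

\begin{remark}\label{rem:haken}
Handle number can strictly increase on passing to the guts. Let $X_J$ be the exterior of a non-trivial knot $J$ with two meridional sutures, and let $t(J)$ be the tunnel number. The construction above gives $h(X_J)\leq 2t(J)+2$. Conversely, in a sutured Heegaard splitting of $X_J$ with $r$ $1$--handles and $r$ $2$--handles, the collar and the $1$--handles form a handlebody of genus $r+1$. So $t(J)\le r$, and $h(X_J)\geq 2t(J)$.

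The summing annulus of $J\#J'$ is a product annulus that decomposes $X_{J\#J'}$ into $X_J\sqcup X_{J'}$. If handle number always agreed with that of the guts, we would have $h(X_{J\#J'})=h(X_J)+h(X_{J'})$, and hence $t(J\#J')\geq t(J)+t(J')-1$. But Kobayashi \cite{Kob94} found knots for which $t(J)+t(J')-t(J\#J')$ is arbitrarily large.

So \cite[Theorem 3.3]{BMG} fails in general, as does the annulus case of the extension of Haken's Theorem from which it is deduced. The case of product disks, due to Goda \cite{Goda}, is not affected.
\end{remark}

\section{Uniqueness of Seifert surfaces}

We use three known facts. Surfaces in the first two are connected, two-sided and properly embedded.
\begin{enumerate}
\item[(a)] An incompressible surface in $B\times I$ whose boundary is a non-empty union of essential circles in $\bdry B\times I$ is isotopic to a sheet or is an annulus parallel into $\bdry B\times I$ \cite[Proposition 3.1, Corollary 3.2]{Wal}.
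\item[(b)] An incompressible surface in a solid torus or right-handed trefoil exterior, with non-empty essential boundary, is a boundary-parallel annulus unless its slope is the meridian of the solid torus or is $0$ or $6$ for the trefoil. This follows from the classification of surfaces in Seifert fibered spaces \cite[VI.34]{Jaco}.
\item[(c)] Up to isotopy, any two incompressible Seifert surfaces for a knot are joined by a finite sequence of incompressible Seifert surfaces in which consecutive terms are disjoint \cite[Theorem A]{Kak}.
\end{enumerate}

For (M1), write $G=Q\times S^1$, where $Q$ is a disk. The $A_i$ correspond to four arcs of $\bdry Q$, which we call \emph{sides} and number modulo $4$. The four arcs between them, called \emph{corners}, belong alternately to $R_+(G)$ and $R_-(G)$. Disjoint incompressible annuli in $G$ with boundary in $A$ correspond, up to isotopy, to disjoint chords of $Q$ with ends on the sides.

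\begin{proof}[Proof of Proposition~\ref{prop:unique}]
By (c), it is enough to show that an incompressible Seifert surface $S$ disjoint from $F$ is parallel to $R_+$ or $R_-$. Isotope $S$ in $M$ to minimize the number of circles in $S\cap A$. As $S$ is incompressible and $M$ is irreducible, these circles are essential in $A$, and so also in $S$. Hence $A$ cuts $S$ into incompressible pieces. No piece is an annulus parallel into $A$, by minimality, or into $k\times I$, since $\bdry S$ is connected. By (a) and (b), we may take the pieces to be sheets in $B\times I$ and boundary-parallel annuli in $G$.

Let $m_i$ be the number of circles in $S\cap A_i$. It equals the number of sheets over the component of $B$ containing $c_i$. Every vertical loop meets $S$, so $m_i\geq1$. There is exactly one sheet over the component containing $k$.

For (M2) and (M3), $B$ is connected by Lemma~\ref{lem:isolating}. So $S$ consists of one sheet and one annulus from $A_0$ to $A_1$. The annulus is parallel to $R_+(G)$ or $R_-(G)$, and accordingly $S$ is parallel to $R_+$ or $R_-$.

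For (M1), $S\cap G$ is a system of disjoint chords, none of which joins a side to itself. Call a corner \emph{used} if some chord joins the two sides next to it. The innermost such chord then joins the two endpoints nearest that corner. So if both corners of $R_+(G)$ are used, these two innermost annuli and the top sheet over each component of $B$ form a parallel copy of $R_+$. This copy is all of $S$, since $S$ is connected. The same holds for $R_-$.

Otherwise there is an unused corner of each sign. These two corners flank a common side, say side $2$. The chords from side $2$ must then all end on side $0$. There is at least one of them, and it separates side $1$ from side $3$. So the chords from sides $1$ and $3$ also end on side $0$, and
\[
m_0=m_1+m_2+m_3 .
\]
Thus $m_0$ is larger than $1$ and larger than every other $m_i$. The component of $B$ containing $c_0$ therefore contains neither $k$ nor any other $c_i$. This says that the guts are isolating, contrary to hypothesis.
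\end{proof}

\section{Nearly fibered knots with disconnected product piece}

\subsection{A Seifert surface of higher genus}

The last equation suggests taking $(m_0,m_1,m_2,m_3)=(3,1,1,1)$. The result is the surface of \cite[\S5.1]{BMG}.

\begin{proof}[Proof of Proposition~\ref{prop:extra}]
The guts are (M1) by Lemma~\ref{lem:isolating}. Say $c_0$ bounds the component $B'$ of $B$. Take three sheets over $B'$ and one over each other component. Join the three circles in $A_0$ to the circles in $A_1$, $A_2$, $A_3$ by three disjoint annuli in $G$. This gives a surface $S\subset M$ whose boundary is a core of $k\times I$.

Each component of $S$ contains a sheet over a component of $B-B'$, so some vertical loop crosses it exactly once. No closed surface in $S^3$ has this property, so $S$ is connected. It is orientable because, with $R_-$ and part of $k\times I$, it forms a closed surface in $S^3$. Thus $S$ is a Seifert surface. Since $B'$ has one boundary circle and is not a disk,
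\[
\chi(S)=\chi(B)+2\chi(B')<\chi(B)=\chi(F).
\]

Suppose $S$ has a compressing disk $D$. As $F$ is incompressible, we may take $D\subset M$. Choose it to minimize $|D\cap A|$. Since $A$ is incompressible, $D\cap A$ contains no circles. If it contains arcs, take one that is outermost in $D$. The subarc of $\bdry D$ that it cuts off lies in a single piece of $S$, that is, in one sheet or one annulus. No piece meets any $A_i$ in two circles. So our arc has both ends on the same circle of $S\cap A$, and it cuts a half-disk off $A$. Surgery on $D$ along an innermost such half-disk yields two disks that meet $A$ less, and one of them still compresses $S$. Hence $D$ misses $A$, and $\bdry D$ lies in one piece of $S$. But each piece is $\pi_1$--injective in $G$ or in $B\times I$, so $\bdry D$ is trivial in $S$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{An example separating the two notions of isolation}\label{sec:example}

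In the notation of \eqref{eq:decomp}, \cite[Definition 2.6]{BMG} asks only that $B$ be disconnected. This would agree with Definition~\ref{defn:isolating} if no component of $B$ could have boundary $c_1\cup c_2\cup c_3$. That configuration is excluded in \cite[Claim 2.11]{BMG} on the ground that a certain closed surface is non-orientable. However, the surface is orientable, and the configuration occurs.

\begin{prop}
Some nearly fibered knot of genus two has guts {\rm (M1)}, disconnected $B$, and only one incompressible Seifert surface up to isotopy.
\end{prop}

\begin{proof}
Let $G$ be an unknotted solid torus. Take meridian disks $\Delta_0,\dots,\Delta_3$ of the complementary solid torus $D^2\times S^1$, in cyclic order, and put $c_i=\bdry\Delta_i$. Tube $\Delta_1$ to $\Delta_2$ and $\Delta_2$ to $\Delta_3$ along arcs of two different circles $\{\mathrm{pt}\}\times S^1$. This gives a pair of pants $P$, and $N=G\cup(P\times I)$ is a sutured manifold with the single suture $c_0$. The disk $\Delta_0$ cuts the exterior $X$ of $N$ into two solid tori, with boundaries $\Delta_0\cup R_\pm(N)$. Choose meridian disks $D_\pm$ for them with $\bdry D_\pm\subset R_\pm(N)$. Choose proper arcs $a_\pm\subset R_\pm(N)$ that cross $\bdry D_\pm$ once and share exactly one endpoint.

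A rectangle about $a_+\cup a_-$ meets the suture in three vertical strands, and $\bdry D_+$ and $\bdry D_-$ cross it vertically between consecutive strands. Perform the bypass move in this rectangle. It replaces the strands by a cap joining two adjacent upper ends, a cup joining two adjacent lower ends on the opposite side, and a diagonal joining the remaining two ends. Each $\bdry D_\pm$ now meets the suture twice. Decomposing along these two product disks restores the three original strands, and so leaves a ball with one suture. Hence $X$ with its new suture is a product \cite{Gabai}.

A bypass move is effected by attaching to $N$ a product $1$--handle, with feet on the suture, and then a $2$--handle along a curve meeting the suture twice \cite[\S3]{Ozb}. Let $N_1$ be $N$ together with the $1$--handle. The core of the $2$--handle is a product disk that decomposes the exterior of $N_1$ to the product just found. So that exterior is also a product, and $N_1$ is complementary to a Seifert surface. This surface is $R_+(N)$ plus one band, so it has two boundary circles. Plumb a Hopf band to it along an arc joining these circles. We obtain a Seifert surface $F$ of a knot $K$, and $M_F$ is $N_1$ with one more product $1$--handle \cite{Gabai}.

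Thus $M_F$ has the form \eqref{eq:decomp} with $B=B_0\sqcup P$, where $B_0$ is a twice-punctured torus with boundary $k\cup c_0$. In particular $g(F)=2$. The last paragraph of the proof of Proposition~\ref{prop:extra}, applied in $M_F$ to push-offs of $R_\pm$, shows that $F$ is incompressible. No component of $B$ has connected boundary, so the proof of Proposition~\ref{prop:unique} shows that $F$ is the only incompressible Seifert surface. It therefore has minimal genus, and $K$ has guts (M1). By the converse direction of \cite[Theorem 1.4]{LY}, $K$ is nearly fibered.
\end{proof}

\end{document}
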